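\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ES}{ES}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{Quadratic BSDEs reflected by a law-invariant\\ convex risk measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar BSDEs with quadratic growth which are reflected, in the normal direction, on a running constraint $\rho_t(Y_t-S_t)\le0$. Here $S$ is a continuous benchmark and the $\rho_t$ are law-invariant convex risk measures, with no smoothness assumed. Pathwise reflection, linear mean reflection, Expected Shortfall limits and second-order stochastic dominance constraints are special cases. We prove that a solution exists for all bounded data. It is unique if the generator is Lipschitz, if the data are Lipschitz functions of the Brownian path, or if the constraint is a smooth expected loss with a regular benchmark. For spectral risk measures we settle the question of uniqueness: it holds for all data if and only if the risk measure is a mixture of the mean and the worst case. In particular it fails for Expected Shortfall at every level in $(0,1)$, already for the generator $|z|^2/2$.
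\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 91G70.

\section{Introduction}
Since the work of Pardoux and Peng \cite{PP}, Backward Stochastic Differential Equations (BSDEs) have been a standard description of prices and hedging strategies. When the value process is subject to a constraint, one adds a non-decreasing process $K$ and considers
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s+K_T-K_t,\qquad t\in[0,T].
\end{equation}
El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ} treated the pathwise constraint $Y_t\ge S_t$. There $K$ acts only in the scenarios where $Y$ touches $S$.

Risk limits, however, bear on the law of a position. This led Briand, Elie and Hu \cite{BEH} to BSDEs with mean reflection, where $\E[\ell(t,Y_t)]\ge0$ is required at all times. They name constraints given by a risk measure as their main motivation. They also show that the natural Skorohod condition does not determine a random $K$, and therefore take $K$ deterministic. Generators with quadratic growth in $z$, whose theory goes back to Kobylanski \cite{Ko} and which arise in utility maximization \cite{HIM}, were brought into this framework by Hibon, Hu, Lin, Luo and Wang \cite{HHLLW}; see also Hu, Moreau and Wang \cite{HMW}. A deterministic $K$ sets aside the same amount in every scenario, even when only a few scenarios cause the risk. For this reason pathwise reflection is not a special case of that theory.

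Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH} proposed to reflect along the normal to the constraint set, which makes the push depend on the scenario. They solved this problem for a Lipschitz generator and one smooth concave constraint on the law. Qian \cite{Qi} allowed a smooth constraint depending on both $Y_t$ and its law, again with a Lipschitz generator. These two papers cover vector-valued equations with unbounded data, but they use derivatives of the constraint. Thus they exclude Expected Shortfall, which is not differentiable, and stochastic dominance, which is a continuum of constraints. A different model, with a pathwise obstacle depending on the law, is studied by Djehiche, Elie and Hamad\`ene \cite{DEH}. To our knowledge, no result is available for normal reflection in law with a quadratic generator.

In this paper we treat the scalar equation \eqref{bsde}, with bounded data and with the quadratic generators of \cite{HHLLW}, under the constraint
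\begin{equation}\label{constraint}
\rho_t(Y_t-S_t)\le0,\qquad t\in[0,T],
\end{equation}
for an arbitrary continuous family of law-invariant convex risk measures. We prove that a normally reflected solution always exists (Theorem \ref{thm:ex}) and that it is unique in three broad situations (Theorem \ref{thm:un}). For spectral risk measures we determine exactly when uniqueness holds for all data (Theorem \ref{thm:sp}). Consider for instance Expected Shortfall at level $\alpha\in[0,1]$. At $\alpha=0$ we obtain the quadratic reflected BSDE of \cite{KLQT}. At $\alpha=1$ we obtain the equation of \cite{HHLLW} with a linear loss. Both have unique solutions, yet at every level in between there are data with two solutions having different initial values.

The obstacle is a mismatch of two structures. Normal reflection is monotone only in $L^2(\PP)$, while quadratic terms are handled by leaving $\PP$ through a change of measure. Theorem \ref{thm:sp} shows that no argument which also yields uniqueness, such as the contraction of \cite{HHLLW}, can overcome this. We use compactness instead, starting from two observations.
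\begin{itemize}
\item The $L^2$ projection of a random variable $X$ on a law-invariant convex acceptance set has the form $\Phi(X)$, with $\Phi$ non-decreasing and $1$-Lipschitz.
\item If such maps $\Phi$ are frozen and applied at finitely many dates, the resulting equation has a comparison principle. Under one bound on the total push, its solutions form a strongly relatively compact set, whatever the dates and the maps.
\end{itemize}
The first observation belongs to the theory of convex order projections and law-invariant monotone operators; see Gozlan and Juillet \cite{GJ} and Cavagnari, Savar\'e and Sodini \cite{CSS}. The second is Proposition \ref{prop:compact}. It allows us to pass to the limit in a backward version of Moreau's catching-up scheme \cite{Mo}.

Section 2 contains the framework and the main statements. In Section 3 we study equations with frozen maps, and in Section 4 we deduce existence. Section 5 proves the uniqueness results, and Section 6 constructs the counterexamples.

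\subsubsection*{Notation.}
Let $\Omega=C_0([0,T];\R^d)$ carry the uniform norm $\|\cdot\|$ and the Wiener measure $\PP$. Let $B$ be the canonical process, $(\mathscr F_t)$ its augmented filtration, and $\E_t$ the conditional expectation given $\mathscr F_t$. The norm of $L^p=L^p(\mathscr F_T)$ is $\|\cdot\|_p$. A random variable $V$ has quantile function $q_V$, and $\osc V=\esssup V-\essinf V$. We use the following spaces:
\begin{itemize}
\item $\mathcal S^\infty$, the bounded continuous adapted real processes;
\item $\mathcal A$, the continuous adapted non-decreasing processes starting from $0$;
\item $\mathcal H$, the progressive processes in $L^2(dt\otimes d\PP)$, of any finite dimension;
\item $BMO$, the $\R^d$-valued $Z\in\mathcal H$ such that
\[\|Z\|_{BMO}^2=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z_s|^2ds\Big\|_\infty<\infty,\]
where $\tau$ runs over the stopping times.
\end{itemize}
We need two facts from \cite{Ka}. The first is the energy inequality
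\[\E_t\Big[\Big(\int_t^T|Z_s|^2ds\Big)^n\Big]\le n!\,\|Z\|_{BMO}^{2n}.\]
The second concerns $\beta\in BMO$. The stochastic exponential of $\int\beta\, dB$ defines a probability $\Q\sim\PP$, under which $\int Z(dB-\beta dt)$ is a martingale for every $Z\in BMO$. Moreover
\begin{equation}\label{rh}
\E_t^\Q|X|\le C\,\E_t[|X|^q]^{1/q},
\end{equation}
where $C$ and $q\in(1,\infty)$ depend only on a bound for $\|\beta\|_{BMO}$.

\section{Quadratic BSDEs with risk reflection}
A \emph{law-invariant convex risk measure} is a convex non-increasing map $\rho:L^\infty\to\R$ which depends only on the law of its argument and satisfies $\rho(V+c)=\rho(V)-c$ for constants $c$. Such a map has the Fatou property \cite{JST}: if $V_n\to V$ boundedly a.s., then $\rho(V)\le\liminf\rho(V_n)$. It also satisfies
\begin{equation}\label{dil}
\rho(\E[V|\mathscr G])\le\rho(V)
\end{equation}
for every sub-$\sigma$-field $\mathscr G$; see \cite[Section 4.5]{FS}. Our standing assumptions are the following.
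\begin{itemize}
\item[$(H_\rho)$] Each $\rho_t$ is a law-invariant convex risk measure. For every $M$, the functions $t\mapsto\rho_t(V)$, $\|V\|_\infty\le M$, are equicontinuous on $[0,T]$.
\item[$(H_\xi)$] $\xi\in L^\infty$ and $S\in\mathcal S^\infty$ are bounded by $L$, and $\rho_T(\xi-S_T)\le0$.
\item[$(H_f)$] $f$ is progressive, $|f(t,0,0)|\le L$, and
\[|f(t,y,z)-f(t,y',z')|\le\lambda\big(|y-y'|+(1+|z|+|z'|)|z-z'|\big).\]
\end{itemize}
Under $(H_f)$ we can write
\begin{equation}\label{lin}
f(t,Y_t,Z_t)-f(t,Y'_t,Z'_t)=a_t(Y_t-Y'_t)+\beta_t(Z_t-Z'_t),
\end{equation}
with $|a|\le\lambda$ and $|\beta|\le\lambda(1+|Z|+|Z'|)$. Whenever we linearize in this way, $\Q$ denotes the measure associated with $\beta$. Without reflection, a BSDE satisfying $(H_f)$ with a bounded terminal value has a unique solution in $\mathcal S^\infty\times BMO$, and comparison holds. Existence is in \cite{Ko}; the rest follows from \eqref{lin}, as in \cite{HIM}.

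\begin{example}\label{ex}{\upshape
The following families satisfy $(H_\rho)$.

(a) \emph{Spectral risk measures}:
\begin{equation}\label{spectral}
\rho(V)=-\theta\essinf V-\int_0^1\varphi(u)q_V(u)du,
\end{equation}
where $\theta\in[0,1]$, the function $\varphi:(0,1)\to[0,\infty)$ is non-increasing and right-continuous, and $\theta+\int_0^1\varphi=1$. These are the law-invariant coherent risk measures that are comonotone additive \cite{Ku}. Expected Shortfall $\ES_\alpha$ corresponds to $\theta=0$ and $\varphi=\alpha^{-1}\one_{(0,\alpha)}$. We set $\ES_0=-\essinf$.

(b) \emph{Expected loss}: $\rho_t(V)=\inf\{x:\E[\ell(t,V+x)]\ge0\}$, where $\ell$ is continuous and each $\ell(t,\cdot)$ is concave, strictly increasing and has a zero. We call the loss \emph{smooth} if $g=\partial_y\ell$ is positive and of class $C^{1,2}$ on $[0,T]\times\R$.

(c) \emph{Second-order stochastic dominance} over $\eta_t$, where $t\mapsto\eta_t$ is continuous in $L^\infty$: $\rho_t(V)=\sup_{0<\alpha\le1}(\ES_\alpha(V)-\ES_\alpha(\eta_t))$.}
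\end{example}

We express normality by a variational inequality. This is the usual device for BSDEs reflected in convex sets \cite{PR}, here taken in expectation.

\begin{definition}
A process $X\in\mathcal S^\infty$ is \emph{acceptable} if $\rho_t(X_t-S_t)\le0$ for all $t$. A \emph{solution} is a triple $(Y,Z,K)\in\mathcal S^\infty\times BMO\times\mathcal A$ satisfying \eqref{bsde} and \eqref{constraint}. It is \emph{flat} if
\begin{equation}\label{flat}
\E\int_0^T(Y_t-X_t)\,dK_t\le0\qquad\text{for every acceptable }X.
\end{equation}
\end{definition}

By \eqref{bsde} and the energy inequality, $K_T$ has moments of all orders. If $X$ is acceptable and $\chi:[0,T]\to[0,1]$ is continuous, then $Y+\chi(X-Y)$ is acceptable by convexity. Hence \eqref{flat} also holds on every subinterval of $[0,T]$. The next statement identifies \eqref{flat} with the known conditions.

\begin{proposition}\label{prop:id}
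Let $(Y,Z,K)$ be a solution and $V=Y-S$.
\begin{itemize}
\item[\rm(i)] Let $\rho_t=-\theta\essinf-(1-\theta)\E$ with $\theta\in(0,1]$. Put $N_t=\theta V_t+(1-\theta)\E V_t\ge0$ and $J_t=K_t-(1-\theta)\E K_t$. The solution is flat if and only if $J$ is non-decreasing and $\int_0^TN\,dJ=0$.
\item[\rm(ii)] For a smooth expected loss, the solution is flat if and only if $dK_t=g(t,V_t)dk_t$ for a deterministic $k\in\mathcal A$ with $\int_0^T\E[\ell(t,V_t)]dk_t=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Recall that $\mathcal S^\infty$ generates the predictable $\sigma$-field.

(i) The map $X\mapsto N'=\theta(X-S)+(1-\theta)\E[X-S]$ is a bijection from the acceptable processes onto the non-negative elements of $\mathcal S^\infty$. Condition \eqref{flat} becomes $\E\int(N-N')dJ\le0$ for all such $N'$. The choices $N'\ge N$ show that $J$ is non-decreasing, and $N'=0$ then gives $\int NdJ=0$. The converse is immediate.

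(ii) Let $G_t=g(t,V_t)$, $\eta\in\mathcal S^\infty$ and $m(t)=\E[G_t\eta_t]/\E G_t$. For $\delta>0$, Taylor's formula shows that $Y+\varepsilon(\eta-m+\delta)$ is acceptable for small $\varepsilon>0$. Apply \eqref{flat}, let $\delta\to0$, and do the same with $-\eta$. This gives
\[\E\int\eta\,dK=\int m\,d\E K=\E\int\eta G\,dk,\qquad dk_t=\frac{d\E K_t}{\E G_t}.\]
Thus $dK=G\,dk$. The process $Y_t-\varepsilon\E[\ell(t,V_t)]$ is also acceptable for small $\varepsilon$, which gives the condition on $k$. The converse follows from concavity: $\E[G_t(Y_t-X_t)]\le\E[\ell(t,V_t)]-\E[\ell(t,X_t-S_t)]$.
\end{proof}

Case (i) with $\theta=1$ is pathwise reflection. Case (ii) is the equation of \cite{BCCH}. For an affine loss it is the deterministic flat solution of \cite{BEH,HHLLW}; for other losses the two notions differ.

\begin{theorem}\label{thm:ex}
Under $(H_\rho)$, $(H_\xi)$ and $(H_f)$, the equation \eqref{bsde}--\eqref{constraint} has a flat solution.
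\end{theorem}

For uniqueness we introduce two further conditions.
\begin{itemize}
\item[$(H_{Lip})$] There is $\Lambda$ such that, for all $t,y,z,\omega,\omega'$,
\[|\xi(\omega)-\xi(\omega')|+|S_t(\omega)-S_t(\omega')|+\frac{|f(t,\omega,y,z)-f(t,\omega',y,z)|}{1+|z|^2}\le\Lambda\|\omega-\omega'\|.\]
\item[$(H_S)$] $dS_t=b_tdt+\sigma_tdB_t$, with $|b|+|\sigma|^2\le|\zeta|^2$ for some $\zeta\in BMO$.
\end{itemize}

\begin{theorem}\label{thm:un}
Assume $(H_\rho)$, $(H_\xi)$ and $(H_f)$. The flat solution is unique in each of the following cases:
\begin{itemize}
\item[\rm(a)] $f$ is uniformly Lipschitz in $z$;
\item[\rm(b)] $(H_{Lip})$ holds, and then $Z$ is bounded;
\item[\rm(c)] $\rho$ is a smooth expected loss and $(H_S)$ holds.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:sp}
Let $\rho_t=\rho$ be the spectral risk measure \eqref{spectral}.
\begin{itemize}
\item[\rm(a)] If $\varphi$ is constant, the flat solution is unique for all data satisfying $(H_\xi)$ and $(H_f)$.
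\item[\rm(b)] If $\varphi$ is not constant, there are $\xi$ and $S$ satisfying $(H_\xi)$ and $(H_S)$ for which the equation with $f(z)=|z|^2/2$ has two flat solutions with different values of $Y_0$.
\end{itemize}
\end{theorem}

Since $(H_S)$ holds in part (b), a comparison with Theorem \ref{thm:un} shows that the failure of uniqueness cannot be blamed on the roughness of the benchmark alone.

\section{A case study: prescribed feedback}
Let $\mathfrak F$ be the set of non-decreasing $1$-Lipschitz maps $\Phi:\R\to\R$ with $\Phi(x)\ge x$. For these maps, $\Phi(x)-x$ is non-increasing. A \emph{feedback} $\pi$ consists of dates $0=t_0<\dots<t_N=T$ and maps $\Phi_0,\dots,\Phi_{N-1}\in\mathfrak F$. For $R>0$, let $\Pi_R$ be the set of feedbacks with
\[\sum_i(\Phi_i(R)-R)\le R.\]
There is no restriction on the dates or their number.

In this section no risk measure appears. The data are a generator $f$ satisfying $(H_f)$, a terminal value $\xi$, and a right-continuous adapted process $S$, with $|\xi|,|S|\le L$. We consider \eqref{bsde} with
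\begin{equation}\label{fb}
K_t=\sum_{t_i<t}\kappa_i,\qquad\kappa_i=Y_{t_i}-Y_{t_i+},\qquad Y_{t_i}=S_{t_i}+\Phi_i(Y_{t_i+}-S_{t_i}).
\end{equation}
Solving a standard quadratic BSDE on each $(t_i,t_{i+1}]$ gives a unique bounded left-continuous solution, denoted by $(Y^\pi,Z^\pi,K^\pi)$. Note that $\kappa_i\ge0$. By linearization,
\begin{equation}\label{between}
Y_t=\E_t^\Q\Big[Y_{t_{i+1}}+\int_t^{t_{i+1}}f(s,Y_s,0)ds\Big],\qquad t_i<t\le t_{i+1}.
\end{equation}

\begin{lemma}\label{lem:bound}
{\rm(i)} If $|Y^\pi|\le M$, then $\|Z^\pi\|_{BMO}+\|K_T^\pi\|_2\le C(M,L,\lambda,T)$.

{\rm(ii)} If $\pi\in\Pi_R$, then $|Y^\pi|\le C(R,L,\lambda,T)$.
\end{lemma}
\begin{proof}
(i) We have $|f(t,Y,Z)|\le C+2\lambda|Z|^2$. Apply It\^o's formula to $e^{-cY}$ with $c=4\lambda+2$. The jumps are non-negative and the drift is at least $e^{-cY}(|Z|^2-C)$, which bounds $\|Z\|_{BMO}$. The bound on $K_T$ follows from \eqref{bsde} and the energy inequality.

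(ii) Let $M_t=\max(\|Y_t\|_\infty,R+L)$. Between two dates, \eqref{between} gives $M_t\le M_{t_{i+1}}+\int_t^{t_{i+1}}(L+\lambda M_s)ds$. If $M\ge\max(\|Y_{t_i+}\|_\infty,R+L)$, then $M-S_{t_i}\ge R$, so
\[-M\le Y_{t_i}\le S_{t_i}+\Phi_i(M-S_{t_i})\le M+\Phi_i(R)-R.\]
Gronwall's lemma concludes.
\end{proof}

Throughout the paper, $\delta$ in front of a quantity denotes its unprimed version minus its primed version.

\begin{lemma}\label{lem:stab}
Let $(Y,Z,K)$ solve \eqref{bsde}, \eqref{fb} with data $(\xi,f,S)$. Let $(Y',Z',K')$ solve them with the same feedback, with $(\xi',S')$, and with a process $F'$ as the driver. Suppose that $|Y|$, $|Y'|$, $\|Z\|_{BMO}$, $\|Z'\|_{BMO}$ and $\|\int_0^T|F'|ds\|_2$ are at most $M$. Put
\[\Delta_t=|\delta\xi|+\sup_{s\ge t}|\delta S_s|+\int_t^T|f(s,Y'_s,Z'_s)-F'_s|ds.\]
There are $C$ and $q>1$, depending only on $M,L,\lambda,T$, such that
\[|\delta Y_t|\le C\,\E_t[\Delta_t^q]^{1/q},\qquad\|(\delta Y,\delta Z)\|_{\mathcal H}^2\le C\|\Delta_0\|_{2q}.\]
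The first estimate uses the equations on $[t,T]$ only.
\end{lemma}
\begin{proof}
Since $\Phi_i\in\mathfrak F$, the difference $\delta Y_{t_i}$ is a convex combination of $\delta Y_{t_i+}$ and $\delta S_{t_i}$. Thus
\begin{equation}\label{contr}
|\delta Y_{t_i}|\le\max(|\delta Y_{t_i+}|,|\delta S_{t_i}|).
\end{equation}
Using \eqref{lin} between the dates and \eqref{contr} at the dates, backward induction gives $|\delta Y_t|\le e^{\lambda(T-t)}\E_t^\Q[\Delta_t]$. Now \eqref{rh} gives the first estimate, and Doob's inequality gives $\|\sup_t|\delta Y_t|\|_2\le C\|\Delta_0\|_{2q}$. Finally, It\^o's formula for $|\delta Y|^2$ yields
\[\|\delta Z\|^2_{\mathcal H}\le\E|\delta\xi|^2+2\E\Big[\sup_t|\delta Y_t|\Big(\int_0^T(|f(s,Y_s,Z_s)|+|F'_s|)ds+K_T+K'_T\Big)\Big].\]
The last factor is bounded in $L^2$, and $|\delta Y|\le2M$.
\end{proof}

For equations without reflection, bounds of the next type appear in \cite{BE,CN}. What matters here is their uniformity in $\pi$.

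\begin{lemma}\label{lem:lip}
Under $(H_{Lip})$ there is $C$ such that, for all $\pi\in\Pi_R$, each $Y_t^\pi$ has a $C$-Lipschitz version on $\Omega$, and $|Z^\pi|\le C$ a.e.
\end{lemma}
\begin{proof}
Let $h$ be a Cameron--Martin path which is constant on $[t,T]$. The shift $\omega\mapsto\omega+h$ preserves null sets and the increments of $B$ after $t$, and it commutes with $\E_s$ for $s\ge t$. Hence $(Y,Z)(\cdot+h)$ solves on $[t,T]$ the equation with shifted data, with the same bounds. Lemma \ref{lem:stab} and the energy inequality give
\begin{equation}\label{shift}
|Y_t(\cdot+h)-Y_t|\le C\|h\|\quad\text{a.s.}
\end{equation}
As $Y_t$ is $\mathscr F_t$-measurable, this extends to all Cameron--Martin paths.

Let $B^{(k)}$ be the linear interpolation of $B$ on the $k$th dyadic grid. It is independent of $B-B^{(k)}$. So \eqref{shift} shows that $\E[Y_t|B^{(k)}]$ is a $C$-Lipschitz function of $B^{(k)}$, and hence of $\omega$. The upper limit of these functions is a $C$-Lipschitz version of $Y_t$.

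Next take $h_r=\varepsilon(r\wedge t-r\wedge s)e$ with $s<t$ and $|e|=1$. Differentiating the Cameron--Martin formula at $\varepsilon=0$ and using \eqref{shift}, we get $|\E_s[Y_t(B_t-B_s)]|\le C(t-s)$. If no date lies in $(s,t)$, the equation then gives
\[\Big|\E_s\int_s^tZ_rdr\Big|\le C(t-s)+\E_s\Big[|B_t-B_s|\int_s^t|f(r,Y_r,Z_r)|dr\Big].\]
Apply this along partitions which contain the dates and whose mesh tends to zero. The sum of the expectations of the last terms tends to zero, and the conditional averages of $Z$ converge to $Z$ in $\mathcal H$. Therefore $|Z|\le C$.
\end{proof}

We now remove all regularity in $\omega$.

\begin{proposition}\label{prop:compact}
For all data and all $R$, the set $\{(Y^\pi,Z^\pi):\pi\in\Pi_R\}$ is relatively compact for the norm of $\mathcal H$.
\end{proposition}
\begin{proof}
Let $\pi^n\in\Pi_R$, and denote the solutions by $(Y^n,Z^n,K^n)$. The bounds of Lemma \ref{lem:bound} are uniform in $n$, and also in all the approximations of the data below.

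{\it Step 1. Data satisfying $(H_{Lip})$.} By Lemma \ref{lem:lip} and the Arzel\`a--Ascoli theorem, we may assume that $Y^n_t$ converges a.s.\ for every rational $t$. By Helly's theorem, we may assume that $\E K^n_t$ converges for all $t$ to a non-decreasing function $k$. Since the $Z^n$ are uniformly bounded,
\[\E|Y^n_t-Y^n_s|\le C\sqrt{t-s}+\E[K^n_t-K^n_s],\qquad s<t.\]
Hence $Y^n_t$ is Cauchy in $L^1$ at each continuity point of $k$, and $Y^n$ converges in $\mathcal H$.

For $Z^n$ we use a truncation idea of Boccardo and Murat \cite{BM}. The convex function $\vartheta(x)=\varepsilon\sqrt{\varepsilon^2+x^2}$ is $\varepsilon$-Lipschitz, is minimal at $0$, and satisfies $\vartheta''\ge1/3$ on $[-\varepsilon,\varepsilon]$. It\^o's formula for $\vartheta(Y^n-Y^{n'})$ therefore gives
\[\E\int_0^T\one_{\{|Y^n-Y^{n'}|\le\varepsilon\}}|Z^n-Z^{n'}|^2dt\le C\varepsilon.\]
The measure of the complementary set tends to zero, and the $Z^n$ are bounded. So $Z^n$ is Cauchy in $\mathcal H$.

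{\it Step 2. Bounded generators.} Suppose that $|f|\le M$. Then $f$ is a progressive process with values in the set $\mathcal K$ of functions of $(y,z)$ that are bounded by $M$ and satisfy the inequalities in $(H_f)$. This set is convex, and compact for locally uniform convergence.

Approximate $f$ by finite sums $\sum_k\one_{A_k}g_k$, with $g_k\in\mathcal K$ and $(A_k)$ a progressive partition. Approximate the vector $(\one_{A_k})_k$ in $\mathcal H$ by adapted step processes whose values are Lipschitz functions of $\omega$, and project these on the simplex. We obtain $\mathcal K$-valued generators $f^j$, Lipschitz in $\omega$, such that
\[e^j_r=\sup_{|y|,|z|\le r}|f^j-f|(\cdot,y,z)\longrightarrow0\quad\text{in measure, for every }r.\]
Likewise, choose terminal values $\xi^j$ and adapted step processes $S^j$, bounded by $L$ and Lipschitz in $\omega$, with $|\xi^j-\xi|+\sup_t|S^j_t-S_t|\to0$ in probability. If $(Y',Z')$ is the solution for these data and some $\pi\in\Pi_R$, then for large $r$ Chebyshev's inequality gives
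\[\E\int_0^T|f-f^j|(t,Y'_t,Z'_t)dt\le\E\int_0^Te^j_r\,dt+CMr^{-2}.\]
By Lemma \ref{lem:stab}, $(Y',Z')\to(Y^\pi,Z^\pi)$ in $\mathcal H$ as $j\to\infty$, uniformly over $\Pi_R$. Together with Step 1, this proves total boundedness.

{\it Step 3. Monotone limits.} Suppose that $f^m\to f$ pointwise and monotonically, that all these generators satisfy $(H_f)$ with the same constants, and that the proposition holds for each $f^m$. We prove it for $f$.

Let $(Y^{n,m},Z^{n,m})$ correspond to $\pi^n$ and $f^m$. Along a diagonal subsequence in $n$, it converges in $\mathcal H$ to some $(y^m,z^m)$ for every $m$. The maps $\Phi_i$ preserve order, so $y^m$ is monotone in $m$ and converges boundedly a.e.\ to some $y$. Along a subsequence in $m$, $z^m$ converges weakly to some $z$. We show that this convergence is strong by Kobylanski's argument \cite{Ko}, applied to the limits in $n$.

Let $\psi(x)=\cosh(cx)-1$. By \eqref{contr}, the jumps of $\psi(Y^{n,m}-Y^{n,k})$ are non-negative. Apply It\^o's formula and let $n\to\infty$. With $C$ independent of $c$, we get
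\[\tfrac12\E\int_0^T\psi''(y^m-y^k)|z^m-z^k|^2dt\le C\,\E\int_0^T|\psi'(y^m-y^k)|(1+|z^m|^2+|z^k|^2)dt.\]
Use $|z^m|^2+|z^k|^2\le2|z^m-z^k|^2+6|z^m-z|^2+6|z|^2$, and take $c=32C$, so that $8C|\psi'|\le\psi''/4$. Move the term in $|z^m-z^k|^2$ to the left, let $k\to\infty$ by weak lower semicontinuity, and then absorb the term in $|z^m-z|^2$. This leaves
\[\frac{c^2}4\|z^m-z\|^2_{\mathcal H}\le C\,\E\int_0^T|\psi'(y^m-y)|(1+6|z|^2)dt\longrightarrow0.\]
In particular the $|z^m|^2$ are uniformly integrable. Since $f^m\to f$ locally uniformly in $(y,z)$,
\[\lim_m\lim_n\E\int_0^T|f-f^m|(t,Y^{n,m}_t,Z^{n,m}_t)dt=\lim_m\E\int_0^T|f-f^m|(t,y^m_t,z^m_t)dt=0.\]
The time integrals on the left are bounded in every $L^p$. So Lemma \ref{lem:stab} gives
\[\lim_m\limsup_n\|(Y^n,Z^n)-(Y^{n,m},Z^{n,m})\|_{\mathcal H}=0,\]
and $(Y^n,Z^n)$ is Cauchy.

{\it Step 4. Conclusion.} Step 2 applies to $(f\vee(-k))\wedge m$. Apply Step 3 first as $m\to\infty$ and then as $k\to\infty$.
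\end{proof}

\section{General case: existence}
Replacing $(\rho_t,S_t)$ by $(\rho_t-\rho_t(0),S_t+\rho_t(0))$ changes neither the acceptable processes nor the validity of $(H_{Lip})$. After enlarging $L$, we may thus assume in this section that $\rho_t(0)=0$.

\begin{lemma}\label{lem:proj}
Let $\rho$ be a law-invariant convex risk measure with $\rho(0)=0$, and let $X\in L^\infty$. There is $\Phi\in\mathfrak F$ such that $V=\Phi(X)$ satisfies $\rho(V)\le0$ and
\begin{equation}\label{vi}
\E[(V-X)(V-W)]\le0\qquad\text{for all }W\in L^\infty\text{ with }\rho(W)\le0.
\end{equation}
Moreover, either $V=X$ or $\essinf V\le0$.
\end{lemma}
\begin{proof}
The space is atomless, so $X=q_X(U)$ for a uniform variable $U$. Let $\mathscr G_n=\sigma(\lfloor2^nU\rfloor)$ and $X_n=\E[X|\mathscr G_n]$. The $\mathscr G_n$-measurable variables with $\rho\le0$ form a closed convex subset of $\R^{2^n}$, invariant under permutations. Let $V_n$ be the projection of $X_n$ on it. By \eqref{dil}, the pair $(X_n,V_n)$ satisfies \eqref{vi}.

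Take for $W$ the vector $V_n$ with two coordinates exchanged. In terms of the coordinates of $X_n$ and $V_n$, this gives
\[(v_i-v_j)^2\le(x_i-x_j)(v_i-v_j).\]
So $V_n=\Phi_n(X_n)$ with $\Phi_n$ non-decreasing and $1$-Lipschitz. The choice $W=0$ gives $\|V_n\|_2\le\|X\|_2$, so $\Phi_n(0)$ is bounded. A subsequence converges locally uniformly to some $\Phi$, and then $V_n\to V=\Phi(X)$ boundedly. The Fatou property gives $\rho(V)\le0$, and \eqref{vi} passes to the limit.

The choices $W=V+\one_A$ show that $V\ge X$. We may therefore replace $\Phi(x)$ by $\max(\Phi(x),x)$. If $V\ne X$, the choice $W=V+\rho(V)$ shows that $\rho(V)=0$. Since $\rho(V)\le-\essinf V$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take the dates $t_i=iT2^{-n}$. Going backward in time, choose for $\Phi_i$ the map of Lemma \ref{lem:proj} for $\rho_{t_i}$ and $X=Y_{t_i+}-S_{t_i}$. This defines a feedback $\pi^n$ together with its solution $(Y^n,Z^n,K^n)$. With $V^n=Y^n-S$, we have $\rho_{t_i}(V^n_{t_i})\le0$ at all dates, including $T$, and
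\begin{equation}\label{dvi}
\E[\kappa_i(V^n_{t_i}-W)]\le0\qquad\text{whenever }\rho_{t_i}(W)\le0.
\end{equation}

{\it Step 1. Uniform bounds.} Put $I_t=\int_t^T(L+\lambda\|Y^n_s\|_\infty)ds$. We claim that
\[\osc Y^n_t\le2L+2I_t,\qquad-L-I_t\le Y^n_t\le3L+2I_t.\]
These inequalities hold at $T$, and they propagate between dates by \eqref{between}. At a date, $Y^n_{t_i}(\omega)-Y^n_{t_i}(\omega')$ is a convex combination of the corresponding differences of $Y^n_{t_i+}$ and $S_{t_i}$. This preserves the first inequality. The lower bound is preserved because $\kappa_i\ge0$. For the upper bound, either $\kappa_i=0$, or $\essinf Y^n_{t_i}\le L$ by Lemma \ref{lem:proj}. In the second case the bound follows from the first inequality.

By Gronwall's lemma $|Y^n|\le M$ uniformly in $n$, and Lemma \ref{lem:bound}(i) applies. For $R\ge M+L$ we have $\Phi_i(R)-R\le\kappa_i$. Hence $\pi^n\in\Pi_R$ for all $n$, once also $R\ge\sup_n\E K^n_T$.

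By Proposition \ref{prop:compact}, along a subsequence $(Y^n,Z^n)\to(Y,Z)$ in $\mathcal H$ and the constants $Y_0^n$ converge. Then $Z\in BMO$. Put $F^n=f(\cdot,Y^n,Z^n)$ and $F=f(\cdot,Y,Z)$. By $(H_f)$ and the energy inequality, $\int_0^T|F^n-F|dt\to0$ in every $L^p$, $p<\infty$. The equation shows that $K^n$ converges in $L^1(dt\otimes d\PP)$.

{\it Step 2. The push does not concentrate.} Fix a dyadic step $h$ and let $n$ be large. Let $[s,t]$ be an interval of the grid with step $h$. By $(H_\rho)$, there is $w(h)$, tending to $0$ with $h$ and independent of $n$, such that $\rho_r(V^n_t+w(h))\le0$ for $r\in[s,t]$. For $t_i\in[s,t)$, use $W=V^n_t+w(h)$ in \eqref{dvi}. Since $\kappa_i$ is $\mathscr F_{t_i}$-measurable, the stochastic integral drops out, and
\[\E[\kappa_i(K^n_t-K^n_{t_i})]\le\E[\kappa_i\Theta^n_h],\]
where
\[\Theta^n_h=w(h)+\sup_{0\le r'-r\le h}\Big(|S_{r'}-S_r|+\int_r^{r'}|F^n_u|du\Big).\]
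Now $\sum_{t_i\in[s,t)}\kappa_i(K^n_t-K^n_{t_i})\ge\frac12(K^n_t-K^n_s)^2$. Let $\mu^n_h$ be the largest increment of $K^n$ over an interval of the grid. Summing over these intervals gives $\E[(\mu^n_h)^2]\le2\E[K^n_T\Theta^n_h]\le C\|\Theta^n_h\|_2$. Hence
\begin{equation}\label{mod}
\lim_{h\to0}\limsup_n\|\mu_h^n\|_2=0.
\end{equation}

{\it Step 3. The limit.} By monotonicity,
\[\sup_t|K^n_t-K^{n'}_t|\le\mu^n_h+\mu^{n'}_h+h^{-1}\int_0^T|K^n_t-K^{n'}_t|dt.\]
So $K^n$ converges uniformly in $t$, in probability, to a non-decreasing process $K$. It is continuous by \eqref{mod}. Consequently $Y^n$ converges in the same sense to a continuous version of $Y$, and \eqref{bsde} holds.

The Fatou property gives \eqref{constraint} at dyadic times. Together with $(H_\rho)$ and the continuity of $Y-S$, it then gives \eqref{constraint} at all times. If $X$ is acceptable, \eqref{dvi} yields $\E\sum_i\kappa_i(Y^n_{t_i}-X_{t_i})\le0$. These sums converge in probability to $\int_0^T(Y-X)dK$ and are bounded in $L^2$. This proves \eqref{flat}.
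\end{proof}

\begin{remark}\label{rem:conv}{\upshape
The argument applies to every subsequence. So whenever the flat solution is unique, the whole projection scheme converges to it.}
\end{remark}

\section{Uniqueness}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be flat solutions. Use each of $Y,Y'$ as the test process for the other on $[t,T]$. It\^o's formula and \eqref{lin} give
\begin{equation}\label{energy}
\E|\delta Y_t|^2+\frac12\E\int_t^T|\delta Z_s|^2ds\le2\E\int_t^T(\lambda+|\beta_s|^2)|\delta Y_s|^2ds.
\end{equation}
It suffices to prove $Y=Y'$, since $Y$ determines $Z$ and $K$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:un}(a), (b)]
In case (a) we can choose $\beta$ bounded, and Gronwall's lemma applies to \eqref{energy}. The same argument proves (b), once we know that \emph{every} flat solution has a bounded $Z$.

Normalize $\rho_t(0)=0$, and let $(Y,Z,K)$ be a flat solution. Put $F=f(\cdot,Y,Z)$ and $\overline Y_t=\E_t[\xi+\int_t^TF_sds]$, and let $\overline Z$ be the integrand of its martingale part. Then $(\overline Y,\overline Z)\in\mathcal S^\infty\times BMO$. The triple $(Y-\overline Y,Z-\overline Z,K)$ is a flat solution for the data $(0,0,S-\overline Y)$. By (a) and Remark \ref{rem:conv}, it is the limit of the projection scheme for these data, whose feedbacks $\pi^n$ lie in some $\Pi_R$.

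Add $(\overline Y,\overline Z)$ back to the scheme. We obtain solutions $(Y^n,Z^n)$ of \eqref{bsde}, \eqref{fb} with feedback $\pi^n$, with $(\xi,S)$, and with the driver $F$. They obey uniform supremum and $BMO$ bounds, and converge to $(Y,Z)$ in $\mathcal H$. Hence $\int_0^T|f(s,Y^n_s,Z^n_s)-F_s|ds\to0$ in every $L^p$, $p<\infty$. By Lemma \ref{lem:stab}, the solutions $(Y^{\pi^n},Z^{\pi^n})$ for the data $(\xi,f,S)$ also converge to $(Y,Z)$. Lemma \ref{lem:lip} now bounds $Z$.
\end{proof}

The two remaining uniqueness proofs are by contradiction, and they begin in the same way. Suppose that $Y\ne Y'$. Replace $T$ by the smallest $t^*>0$ such that $Y=Y'$ on $[t^*,T]$. Then
\[D_h=\sup_{T-h\le t\le T}\|\delta Y_t\|_\infty>0\qquad\text{for every }h>0.\]
Below, suprema are over $[T-h,T]$, and $o(1)$ refers to $h\to0$. Since $\beta\in\mathcal H$, \eqref{energy} gives
\begin{equation}\label{small}
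\sup_t\|\delta Y_t\|_2+\Big(\E\int_{T-h}^T|\delta Z_s|^2ds\Big)^{1/2}\le o(1)D_h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:un}(c)]
Let $k,k'$ be given by Proposition \ref{prop:id}(ii). Put $v_t=\delta k_T-\delta k_t$ and $G_t=g(t,Y'_t-S_t)$. Then $g(t,Y_t-S_t)=G_t+\gamma_t\delta Y_t$ with $\gamma$ bounded. By $(H_S)$,
\[dG=\mu\,dt+\chi\,dk'+\nu\,dB,\qquad|\chi|\le C,\quad|\mu|+|\nu|^2\le C(1+|Z'|^2+|\zeta|^2).\]
The process $W=\delta Y-Gv$ vanishes at $T$, and its dynamics contain no term in $dv$:
\begin{align*}
dW={}&-W(a\,dt+\gamma\,dk)-v\big[(aG+\beta\nu+\mu)dt+\gamma G\,dk+\chi\,dk'\big]\\
&+(\delta Z-v\nu)(dB-\beta\,dt).
\end{align*}
Let $d\Gamma=(1+|Z|^2+|Z'|^2+|\zeta|^2)dt+dk+dk'$. Solving this linear equation under $\Q$ and using \eqref{rh}, we find
\[|W_t|\le C\sup|v|\;\E_t[(\Gamma_T-\Gamma_t)^q]^{1/q}.\]
The last factor is bounded, by the energy inequality, and its expectation is $o(1)$. Hence $D_h\le C\sup|v|$ and $\sup_t\E|W_t|\le o(1)\sup|v|$. Since $G\ge c>0$, \eqref{small} gives
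\[c|v_t|\le\E|\delta Y_t|+\E|W_t|\le o(1)\sup|v|.\]
For small $h$ this forces $v=0$, and then $D_h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}(a)]
Here $\rho=-\theta\essinf-(1-\theta)\E$. Put $J=K-(1-\theta)\E K$, and define $J'$ likewise. If $\theta=0$, then $J=J'=0$ by Proposition \ref{prop:id}(ii), and we set $c=0$. Otherwise set $c=(1-\theta)/\theta$. By Proposition \ref{prop:id}(i), $J$ increases only when $\delta Y_t\le c|\E\delta Y_t|$, and $J'$ increases only when $\delta Y_t\ge-c|\E\delta Y_t|$. Define
\[v_t=(1-\theta)\E[\delta K_T-\delta K_t]=(1-\theta)\E\Big[\delta Y_t-\int_t^T(a\,\delta Y+\beta\,\delta Z)ds\Big].\]
By \eqref{small}, $\varepsilon_h=\sup_t(|v_t|+c|\E\delta Y_t|)\le o(1)D_h$. The process $W=\delta Y-v$ vanishes at $T$ and satisfies
\[dW=-a\,\delta Y\,dt-dJ+dJ'+\delta Z(dB-\beta\,dt).\]
Moreover $J$ is constant while $W>\varepsilon_h$. Stop at the first time after $t$ at which $W\le\varepsilon_h$, and take $\E^\Q_t$. This gives $W_t\le\varepsilon_h+\lambda hD_h$. The same bound holds for $-W_t$. Thus $D_h\le2\varepsilon_h+\lambda hD_h\le o(1)D_h$, a contradiction.
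\end{proof}

\section{Non-uniqueness}
We prove Theorem \ref{thm:sp}(b). Read backward in time, the construction alternates two operations on the difference of the two solutions. The reflection moves this difference onto an event of small probability, which increases its height. The quadratic generator then spreads it over a larger event with little loss of height, because the small event has a large weight under the linearizing measure. Infinitely many cycles accumulate at $T$ and create a difference out of zero.

We first record how $\rho$ acts on layered variables. Let $\Lambda_1,\dots,\Lambda_5$ be an ordered partition of $\Omega$ into events of positive probability. Let $I_1,\dots,I_5$ be the consecutive subintervals of $(0,1)$ with lengths $\PP(\Lambda_i)$. For $b>0$ define
\begin{equation}\label{layers}
\psi=\sum_i\frac{\theta\one_{\{i=1\}}+\int_{I_i}\varphi}{\PP(\Lambda_i)}\one_{\Lambda_i},\qquad D=3b\sum_ii\one_{\Lambda_i}-c,
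\end{equation}
where the constant $c$ is chosen so that $\E[\psi D]=0$. Then $|D|\le12b$.

\begin{lemma}\label{lem:layers}
{\rm(i)} For every $V\in L^\infty$, $\E[\psi V]\ge-\rho(V)$.

{\rm(ii)} If $|W|\le b$ and $W=0$ on $\Lambda_1$, then $\rho(D-W)=\E[\varphi(U)W]$ for a uniform variable $U$ with $\{U\in I_i\}=\Lambda_i$ a.s. In particular $\rho(D)=0$.
\end{lemma}
\begin{proof}
(i) Let $\overline V$ be the conditional expectation of $V$ given the partition, and let $U$ be any uniform variable with $\{U\in I_i\}=\Lambda_i$. By the Hardy--Littlewood inequality and \eqref{dil},
\[\E[\psi V]=\theta\E[V|\Lambda_1]+\E[\varphi(U)\overline V]\ge-\rho(\overline V)\ge-\rho(V).\]

(ii) Choose $U$ with $D-W=q_{D-W}(U)$. The values of $D-W$ on different layers are strictly ordered. So $\{U\in I_i\}=\Lambda_i$, and $\essinf(D-W)$ is the value of $D$ on $\Lambda_1$. Formula \eqref{spectral} gives $\rho(D-W)=-\E[\psi D]+\E[\varphi(U)W]$.
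\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}(b)]
{\it Step 1. Events and terminal value.} Choose $u\in(0,1)$ with $2\gamma:=\varphi(u)-\varphi(1-)>0$. Put
\[m=48,\qquad p=\frac1{2m^2},\qquad\eta=\frac\gamma{8m^2}.\]
Fix $\varepsilon>0$ with $u+2\varepsilon<1$, $\varphi(u)-\varphi(u+\varepsilon)\le\eta$ and $\varphi(1-\varepsilon)-\varphi(1-)\le\eta$.

For $n\ge1$ let $\sigma_n=T(1-2^{-n})$, $\tau_n=(\sigma_n+\sigma_{n+1})/2$ and $\mathcal J_n=[\tau_n,\sigma_{n+1}]$. Let $H_n$ be an event of probability $p$ depending only on $B_{\tau_n}-B_{\sigma_n}$. Choose disjoint events $G_0$ and $G^\pm_{n,j}$ in $\mathscr F_{\sigma_1}$, for $n\ge1$ and $1\le j\le m$, with
\[\PP(G_0)=u,\qquad\PP(G^\pm_{n,j})=r_n:=\frac{\varepsilon2^{-n}}{2m}.\]
Write $G_n^\pm=\bigcup_jG^\pm_{n,j}$, $G_n=G_n^+\cup G_n^-$ and $G_{\ge n}=\bigcup_{k\ge n}G_k$. Then $\PP(G_{\ge n})=4mr_n\le\varepsilon$. The terminal value is
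\[\xi=\one_{G_1^+}+\log\frac{1-p}p\,\sum_{n\ge1}\one_{G_n\cap H_n}.\]

Set $P^\pm_{n,j}=G^\mp_{n+1,j}\cup(G_n^\pm\cap H_n)$. To the label $(n,j,\pm)$ we attach the $\mathscr F_{\tau_n}$-measurable partition
\[\Lambda_1=G_0,\quad\Lambda_2=P^\pm_{n,j},\quad\Lambda_3=G_{\ge n}\setminus(P^+_{n,j}\cup P^-_{n,j}),\quad\Lambda_4=(G_0\cup G_{\ge n})^c,\quad\Lambda_5=P^\mp_{n,j}.\]
Let $\psi^\pm_{n,j}$ be its weight in \eqref{layers}. Up to endpoints, $I_2\cup I_3\subset(u,u+\varepsilon)$ and $I_5\subset(1-\varepsilon,1)$. Consequently
\begin{equation}\label{weights}
0\le\psi^\pm_{n,j}\le1/u,\qquad\psi^+_{n,j}-\psi^-_{n,j}=\gamma_n\big(\one_{P^+_{n,j}}-\one_{P^-_{n,j}}\big),
\end{equation}
with a constant $\gamma_n\ge2\gamma-2\eta\ge\gamma$.

{\it Step 2. Two candidate solutions.} Put
\[a_n=a4^{-n},\qquad b_n=\frac m{\gamma u}\sum_{k\ge n}a_k,\qquad M_n=\Big\lceil\frac2{\gamma^2ur_n}\Big\rceil,\qquad s_n=\frac{a_n}{\gamma_nM_n},\]
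where $a>0$ is chosen so that $b_1\le1$. Divide $\mathcal J_n$ into $4mM_n+1$ equal subintervals, and call the even-numbered ones \emph{active}. Arrange the active subintervals in $mM_n$ consecutive pairs, and assign $M_n$ pairs to each $j$. In a pair assigned to $j$, the first subinterval has label $(n,j,+)$ and the second has label $(n,j,-)$.

Let $K^\pm$ start from $0$, increase linearly by $s_n\psi^\pm_{n,j}$ on each subinterval with label $(n,j,\pm)$, and stay constant elsewhere. Then $K^\pm\in\mathcal A$ and $K^\pm_T-K^\pm_{\tau_n}\le b_n$. Define
\[Y^\pm_t=\log\E_t\exp(\xi+K_T^\pm-K_t^\pm),\qquad\overline Y_t=\log\E_te^\xi.\]
The processes $Y^\pm$ are bounded and satisfy \eqref{bsde} with $f(z)=|z|^2/2$ and some $Z^\pm\in BMO$. We have $Y^\pm\ge\overline Y$ everywhere, and $Y^\pm\le\overline Y+b_n$ on $\mathcal J_n$. No information about the events $H_k$ arrives during $\mathcal J_n$. So $\overline Y$ and $Y^\pm+K^\pm$ are constant in time there.

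Exchanging the labels $G^+_{k,j}$ and $G^-_{k,j}$, for all $k$ and $j$, preserves the joint law of our events. It fixes $\xi-\one_{G_1^+}$, and it exchanges $\psi^+_{k,j}$ and $\psi^-_{k,j}$. Hence
\[e^{Y_0^+}-e^{Y_0^-}=(e-1)\,\E\big[\one_{G_1^+}e^{\xi-1}\big(e^{K_T^+}-e^{K_T^-}\big)\big].\]
This is positive, because $K_T^+-K_T^-=ma_1\one_{H_1}$ on $G_1^+$.

{\it Step 3. The difference $W=Y^+-Y^-$.} Let $t\in\mathcal J_n$ be the right endpoint of a pair, and put $R=(K_T^+-K_t^+)-(K_T^--K_t^-)$. By \eqref{weights}, there are constants $x_j\in[0,a_n]$ such that
\[R=\sum_jx_j\big(\one_{P^+_{n,j}}-\one_{P^-_{n,j}}\big)+\sum_{k>n}\sum_ja_k\big(\one_{P^+_{k,j}}-\one_{P^-_{k,j}}\big).\]
We have $W_t=\log\E_t^{\Q}[e^R]$, where now $d\Q/d\PP$ is proportional to $e^{\xi+K_T^-}$. It follows that
\begin{equation}\label{W1}
|W_t|\le ma_n\one_{G_{\ge n}},\qquad\E W_t=0.
\end{equation}
The second assertion holds because the exchange of labels turns $W_t$ into $-W_t$; the term $\one_{G_1^+}$ cancels in $W_t$.

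On $G^+_{n+1,j}$ we have $R=12a_n\one_{H_{n+1}}-x_j$. On this event the weight $e^\xi$ alone would give $H_{n+1}$ conditional probability $1/2$. Since $0\le K_T^-\le1$, we get $\Q(H_{n+1}|\mathscr F_t)\ge1/(1+e)\ge1/4$ there. Jensen's inequality gives $W_t\ge2a_n$ on $G^+_{n+1,j}$. Therefore
\begin{equation}\label{W2}
\E\big[W_t\one_{P^-_{n,j}}\big]\ge2a_nr_{n+1}-ma_n\cdot mr_np=\tfrac12a_nr_n.
\end{equation}

Let $D^\pm_{n,j}$ be the variable $D$ of \eqref{layers} for the label $(n,j,\pm)$ and $b=b_n$. Since $|W_t|\le b_n$ and $W_t=0$ on $G_0$, Lemma \ref{lem:layers}(ii) applies to $D^+_{n,j}-W_t$. The variable $\varphi(U)$ is within $\eta$ of $\varphi(u)$ on $\Lambda_2\cup\Lambda_3$, and within $\eta$ of $\varphi(1-)$ on $\Lambda_5=P^-_{n,j}$. By \eqref{W1} and \eqref{W2},
\begin{align*}
\rho(D^+_{n,j}-W_t)&\le-2\gamma\,\E\big[W_t\one_{P^-_{n,j}}\big]+\eta\,\E|W_t|\\
&\le-\gamma a_nr_n+4m^2\eta\,a_nr_n=-\tfrac12\gamma a_nr_n.
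\end{align*}
By symmetry, the same bound holds for $\rho(D^-_{n,j}+W_t)$. During the pair that ends at $t$, the process $W$ stays within $s_n/u\le\frac12\gamma a_nr_n$ of $W_t$. As $\rho$ is $1$-Lipschitz on $L^\infty$, at every active time $s\in\mathcal J_n$ we have
\begin{equation}\label{key}
\rho(D^+_{n,j}-W_s)\le0,\qquad\rho(D^-_{n,j}+W_s)\le0.
\end{equation}

{\it Step 4. The benchmark.} Set $S=Y^\pm-D^\pm_{n,j}$ on each subinterval with label $(n,j,\pm)$, and $S=\overline Y$ outside the interiors of the $\mathcal J_n$. On the inactive subintervals, interpolate linearly. All the values used on $\mathcal J_n$ are $\mathscr F_{\tau_n}$-measurable, so $S$ is adapted, and $S_T=\xi$.

On $\mathcal J_n$, the process $S-\overline Y$ is affine on each subinterval and is bounded by $13b_n=O(4^{-n})$. Since $M_n=O(2^n)$, these subintervals have length at least $c4^{-n}$ for some $c>0$. Thus $S-\overline Y$ is Lipschitz in time with a deterministic constant, and $(H_\xi)$ and $(H_S)$ hold.

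Both $Y^+$ and $Y^-$ are acceptable. On active subintervals this follows from \eqref{key} and $\rho(D^\pm_{n,j})=0$. Outside the interiors of the $\mathcal J_n$ it follows from $Y^\pm\ge\overline Y$. On inactive subintervals the $Y^\pm$ are constant in time, so it follows from the convexity of $\rho$.

Finally, let $X$ be acceptable. On a subinterval with label $(n,j,\pm)$, Lemma \ref{lem:layers}(i) gives
\[\E[\psi^\pm_{n,j}(Y^\pm_t-X_t)]=\E[\psi^\pm_{n,j}D^\pm_{n,j}]-\E[\psi^\pm_{n,j}(X_t-S_t)]\le\rho(X_t-S_t)\le0.\]
Hence both solutions are flat, and $Y_0^+>Y_0^-$ by Step 2.
\end{proof}

\end{document}
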